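\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}\newcommand{\PP}{\mathbb{P}}\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\oh}{\mathcal{O}}\newcommand{\cE}{\mathcal{E}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cD}{\mathcal{D}}\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}\newcommand{\cT}{\mathcal{T}}\newcommand{\Ku}{\mathcal{K}u}
\newcommand{\bL}{\mathbf{L}}\newcommand{\sW}{\mathsf{W}}\newcommand{\kk}{\mathbf{k}}
\newcommand{\id}{\mathrm{id}}\newcommand{\HH}{\mathrm{HH}}\newcommand{\D}{\mathrm{D}}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\Perf}{Perf}
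\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\tr}{tr}

\title[Categorical Torelli for singular GM threefolds]{Categorical Torelli theorems for singular Gushel--Mukai threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a Gushel--Mukai (GM) threefold with arbitrary canonical singularities or, more generally, a normal rationally connected one. We show that the Kuznetsov component $\Ku(X)$ determines the Lagrangian data of $X$ up to duality, as well as the birational class of $X$. We also prove that every normal GM threefold is determined by $\Ku(X)$ and the projection of the tautological bundle. As an application, we describe the fiber of the categorical period map through any rationally connected GM threefold whose Grassmannian hull is smooth.
\end{abstract}

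\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The derived category of a Fano variety usually consists of a few exceptional bundles and one further piece, the Kuznetsov component. A categorical Torelli theorem describes how much of the variety this piece remembers. Most such theorems concern smooth varieties. The Fano varieties met in the minimal model program and at the boundary of moduli spaces are singular, however, and their Kuznetsov components can often be defined in the same way.

\subsection{Kuznetsov components of Gushel--Mukai threefolds}

A Gushel--Mukai (GM) threefold $X$ maps to $\Gr(2,5)$. Writing $\cE$ for the pull-back of the tautological subbundle, we have
\[\Perf(X)=\langle\Ku(X),\cE,\oh_X\rangle ,\]
whether or not $X$ is smooth. Let $\pi$ be the right adjoint to the inclusion of $\Ku(X)$.

For a general smooth ordinary $X$, Jacovskis--Lin--Liu--Zhang \cite{JLLZ} proved that $\Ku(X)$ determines the birational class of $X$, and that the pair $(\Ku(X),\pi(\cE))$ determines $X$. Both statements are now known for all smooth GM threefolds, by Bayer--Perry \cite[Theorem 1.9]{BP} and Jacovskis--Liu--Zhang \cite[Theorem 1.2]{JLZ} respectively. The proofs use Bridgeland moduli spaces or the global Torelli theorem for hyperk\"ahler fourfolds, and they depend on smoothness.

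\begin{question}\label{question}
Do the refined and birational categorical Torelli theorems hold for singular GM threefolds?
\end{question}

\subsection{Main Results}

In this paper, GM threefolds may be ordinary or special, and are only required to be normal (Definition \ref{def-GM}). Equivalences are of Fourier--Mukai type.

\subsubsection{Refined categorical Torelli}

The refined theorem needs no further hypothesis.

\begin{theorem}[Theorem \ref{thm-refined}]\label{intro-refined}
Every GM threefold $X$ is determined up to isomorphism by the pair $(\Ku(X),\pi(\cE))$.
\end{theorem}

\subsubsection{Birational categorical Torelli}

Debarre--Kuznetsov \cite{DK} attach to $X$ a Lagrangian subspace $A\subset\wedge^3V_6$. Two GM threefolds are \emph{period partners} if their Lagrangians are isomorphic, and \emph{duals} if one Lagrangian is isomorphic to the annihilator of the other. The following is our main result.

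\begin{theorem}[Theorem \ref{thm-birational}]\label{intro-birational}
Let $X$ and $X'$ be GM threefolds with canonical singularities or, more generally, rationally connected GM threefolds. If $\Ku(X)\simeq\Ku(X')$, then $X$ and $X'$ are period partners or duals, and they are birational.
\end{theorem}

Thus the conjecture of Kuznetsov--Perry \cite[Conjecture 1.7]{KP} remains true in dimension three for singular varieties. We make no generality assumption, the singularities need not be isolated, and the threefolds need not be factorial. Canonical Fano varieties are rationally connected by \cite{Zha}.

\subsubsection{The categorical period map}

A GM threefold is a quadric section or a double cover of a linear section of $\Gr(2,5)$, called its \emph{hull}. The hull is smooth if, for instance, the class group of $X$ is generated by $K_X$.

\begin{theorem}[Theorem \ref{thm-fiber}]\label{intro-fiber}
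Let $X$ and $X'$ be rationally connected GM threefolds, and assume that $X$ has smooth hull. Then $\Ku(X)\simeq\Ku(X')$ if and only if $X'$ has smooth hull and is a period partner or a dual of $X$.
\end{theorem}

\begin{remark}
Two parts of Question \ref{question} are left open. We do not prove Theorem \ref{intro-birational} for normal GM threefolds which are not rationally connected; these have non-canonical singularities. Nor do we know whether every exact equivalence is of Fourier--Mukai type, as it is in the smooth case \cite{LPZ}.
\end{remark}

\subsection{Methods}

We realize $\Ku(X)$ inside the graded singularity category of a noncommutative version of the affine cone over $X$. Adding lower order terms to the equations of $X$ deforms this cone over a weighted affine space, with ten coordinates of weight one and one of weight two. We show that these coordinates account for all natural transformations of degree two and negative weight on $\Ku(X)$ (Proposition \ref{prop-HH}). An equivalence therefore extends over the two families, after a weighted change of coordinates.

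The singular points of the deformed cones are parametrized by the cone over $\Gr(3,V_6)$, and they are detected by matrix factorizations. Transporting these along the extended equivalence, we obtain a linear isomorphism $\wedge^3V_6\to\wedge^3V'_6$ which respects the Grassmannians and the Lagrangians. For smooth threefolds, this also gives a proof of the Torelli statement of \cite{BP} without period maps.

If $X$ is singular, then $A$ contains a decomposable vector, which gives a conic bundle structure on $X$. We use the Maslov index to compare the conic bundles of $X$ and $X'$ with those of a possibly degenerate Verra threefold.

\subsection{Related Work}

\subsubsection{Singular GM threefolds}
Debarre--Iliev--Manivel \cite{DIM} showed that a general nodal GM threefold is birational to a Verra threefold, and Section \ref{sec-conics} extends their picture. Grzelakowski--Rampazzo--Zhang \cite{GRZ} proved a birational categorical Torelli theorem for general ordinary GM threefolds with one node. They use a categorical resolution of $\Ku(X)$ in place of $\Ku(X)$, so their statement is not formally a special case of ours.

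\subsubsection{Natural transformations and deformations}
The idea of recovering equations from natural transformations between powers of a rotation or Serre functor comes from work on hypersurfaces \cite{HR,Pir,LZ}. Our proof of Theorem \ref{intro-refined} follows it. Equivalences of Kuznetsov components are deformed along families of varieties in \cite{HR,LZ26}. We use instead the negative weight deformations of cones, which go back to Pinkham \cite{Pin}. Section \ref{sec-MF} adapts theorems of Orlov \cite{Orl} and Eisenbud \cite{Eis}.

\subsection{Notation and conventions}
\begin{itemize}
\item We work over $\CC$. Categories, functors and natural transformations are dg enhanced, so functors are given by bimodules or by Fourier--Mukai kernels \cite{Toe}.
\item \emph{Degree} is cohomological degree and \emph{weight} is the internal grading. The twist by $\oh_X(k)$ and the shift of weights $N(k)_j=N_{j+k}$ are both written $(k)$.
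\item $\tr(\Psi)$ is the Hochschild homology complex with coefficients in an endofunctor $\Psi$.
\item Data attached to $X'$ carry a prime.
\end{itemize}

\subsection{Organization of the paper}
Section \ref{sec-GM} sets up GM threefolds and their Lagrangians. Section \ref{sec-MF} describes $\Ku(X)$ by matrix factorizations, and Section \ref{sec-HH} computes its natural transformations of negative weight. We recover the Lagrangian in Section \ref{sec-deform} and study conic bundles in Section \ref{sec-conics}. The three theorems above are deduced in Section \ref{sec-torelli}.

\section{Singular GM threefolds and their derived categories}\label{sec-GM}

In this section, we fix the definitions and record some elementary facts. Let $V$ be a vector space of dimension $5$, let $G=\Gr(2,V)$, and let $\widehat G\subset\wedge^2V$ be the affine cone over $G$. Let $L\subset\wedge^2V^\vee$ be a subspace of dimension $r\in\{2,3\}$, and let $q$ be a quadratic form on $W=L^\perp$. Put $M=G\cap\PP(W)$.

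\begin{definition}\label{def-GM}
Let $X\subset\PP^7$ be the divisor $\{q=0\}$ in $M$ if $r=2$, and the double cover $\{s^2+q=0\}$ of $M$ if $r=3$. If the scheme $X$ is a normal threefold, we call it an \emph{ordinary}, respectively \emph{special}, \emph{GM threefold} with \emph{hull} $M$.
\end{definition}

The variable $s$ is to be omitted whenever $r=2$. Choose a basis $f_1,\dots,f_r$ of $L$ and complete it by $y_1,\dots,y_{10-r}$ to a basis of $\wedge^2V^\vee$. Regard $q$ as a polynomial in $y$, and put $f_0=s^2+q(y)$. Then $X$ is the complete intersection $f_0=\dots=f_r=0$ in a smooth variety $\widetilde G$, which is $G$ if $r=2$ and the total space of $\oh_G(1)$ if $r=3$. It spans $\PP^7$, is cut out by quadrics, and has $\omega_X=\oh_X(-1)$.

\begin{lemma}\label{lem-hull}
The forms in $L$ have no common kernel vector if $r=3$. Up to scalars, $L$ contains only finitely many forms of rank $2$, and it contains none if and only if $M$ is smooth.
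\end{lemma}

\begin{proof}
No subvariety of $M$ of dimension $6-r$ lies in a hyperplane of $\PP(W)$, because $X$ is irreducible and spans $\PP^7$. A common kernel vector $v$ would give $\PP(v\wedge V)\subset M$, so the first claim follows.

If $\PP(L)\cap\Gr(2,V^\vee)$ is infinite, it contains a line or a smooth conic. The forms on a line vanish on some $\Gr(2,V_4)$, which then meets $M$ in dimension at least $6-r$. The forms on a conic have a common kernel vector. Both cases are excluded.

Finally, $f\in L$ is conormal to $G$ at $U_2$ exactly when $U_2\subset\ker f$. This forces $f$ to have rank $2$, and in that case the plane $\Gr(2,\ker f)$ meets $M$.
\end{proof}

If $f\in L$ has rank $2$ and $\ker f\subset V_4$, the condition $U_2\subset V_4$ cuts out a quartic surface in $X$. Hence the hull is smooth if $K_X$ generates the class group.

\subsection{Lagrangian data}
Put $V_6=V\oplus\CC e$ and identify $\wedge^3V$ with $\wedge^2V^\vee$. We write $(x,\eta)$ for $e\wedge x+\eta\in\wedge^3V_6$. The Lagrangian of $X$ \cite[\S3]{DK} is
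\[A=\{(x,\eta)\mid x\in W,\ \eta|_W=dq_x\},\qquad A\cap\wedge^3V=L.\]
Replacing $e$ by $e+v$ changes $q$ by a Pl\"ucker quadric, and so does not change $X$. We call $X$ and $X'$ \emph{period partners} if $(V_6,A)\cong(V_6',A')$, and \emph{duals} if $(V_6^\vee,A^\perp)\cong(V'_6,A')$.

Let $\cN\subset\wedge^3V_6$ be the cone of decomposable vectors. The conormal space of $\widehat G$ at $x\neq0$ is $x\wedge V$. Therefore, for $x\ne0$,
\begin{equation}\label{eq-conormal}
(x,\eta)\in\cN\iff x\in\widehat G\text{ and $\eta$ is conormal to $\widehat G$ at $x$.}
\end{equation}
In particular, the Jacobian criterion shows that $A\cap\cN\ne0$ if $X$ is singular.

\subsection{Kuznetsov components}
Put $T=\cE\oplus\oh$. By Bott's theorem and the Koszul resolution, $\RHom_X(T,T(k))$ is concentrated in degree $0$ for $k\ge0$ and in degree $3$ for $k<0$, and $(\cE,\oh_X)$ is an exceptional pair. We define
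\[\Ku(X)=\langle\cE,\oh_X\rangle^\perp\subset\Perf(X).\]
The left adjoint of the inclusion is the mutation $\bL=\bL_{\cE}\bL_{\oh_X}$. As $X$ is Gorenstein, $\Ku(X)$ is admissible, and its Serre functor $S$ satisfies $S^{-1}[3]=\bL\circ(1)$.

One may also take the orthogonal in $\D^b(X)$. An equivalence between these larger categories preserves homologically finite objects, so it restricts to $\Ku(X)$. Our Torelli theorems therefore hold for either definition.

\begin{lemma}\label{lem-expand}
Let $\Psi$ be a composition of $k$ twists $(1)$ and $m$ mutations $\bL_{\cE}$ or $\bL_{\oh_X}$. The cone of the natural map $(k)\to\Psi$ is an iterated extension of functors
\[\RHom(G_1(-i),-)\otimes G_2(j)[n],\qquad G_1,G_2\in\{\cE,\oh_X\},\quad i,j\ge0,\quad 1\le n\le m.\]
Moreover, for $\Pi=\RHom(G_1,-)\otimes G_2$ with $G_1,G_2$ perfect and any $l\in\ZZ$,
\[\tr(\Pi)=\RHom(G_1,G_2),\qquad \RHom((l),\Pi)=\RHom(G_1,G_2(1-l))[-3].\]
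\end{lemma}

\begin{proof}
Write each mutation as the cone of its evaluation map and expand. The complexes $\RHom(T,T(i))$, $i\geq 0$, which appear between two evaluations lie in degree $0$. The last two formulas follow from the Yoneda lemma and Serre duality.
\end{proof}

\section{Kuznetsov components and matrix factorizations}\label{sec-MF}

In this section, we construct a model of $\Ku(X)$ in which the equations of $X$ can be varied.

\subsection{The singularity category}
The algebra $\bigoplus_{k\ge0}\Hom_G(T,T(k))$ is a noncommutative crepant resolution of $\widehat G$ \cite{Kuz08,SVdB}. In particular it has finite global dimension, is maximal Cohen--Macaulay (MCM) over $\CC[\widehat G]$, and is locally a matrix algebra away from the vertex. Let $R$ be this algebra with the variable $s$ adjoined. Then $f_0,\dots,f_r$ is a central regular sequence in $R$, and
\[\Lambda:=R/(f_0,\dots,f_r)=\textstyle\bigoplus_{k\ge0}\Hom_X(T,T(k)).\]
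The algebra $\Lambda$ is MCM over the coordinate ring of $X$, and self-dual by the trace form. Hence it is Gorenstein, and local duality reads
\begin{equation}\label{eq-local}
\RHom_\Lambda(N,\Lambda)_j\cong(\mathrm R\Gamma_{\mathfrak m}(N)_{-j-1})^\vee[-4].
\end{equation}

Let $\cD\subset\D^b(\mathrm{gr}\,\Lambda)$ consist of the complexes whose sheafification on $X$ is perfect. Let $\cC$ be the quotient of $\cD$ by the perfect complexes of $\Lambda$-modules, and let $\theta$ be the autoequivalence $(1)$ of $\cC$. Morphisms in $\cC$ are computed by the standard triangle (cf.~\cite{Buc})
\begin{equation}\label{eq-stable}
(N'\otimes^{\mathrm L}_\Lambda\RHom_\Lambda(N,\Lambda))_0\to\RHom_{\cD}(N,N')\to\RHom_{\cC}(N,N').
\end{equation}
Put $\Gamma(F)=\bigoplus_{k\ge0}\RHom(T,F(k))$. This functor is fully faithful and right adjoint to sheafification of complexes in non-negative weights. Let $\rho\colon\Perf(X)\to\cC$ be the induced functor. The following is a version of Orlov's theorem \cite{Orl}.

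\begin{proposition}\label{prop-orlov}
The functor $\rho$ kills $T$ and restricts to an equivalence $\Ku(X)\simeq\cC$, under which $\theta=S^{-1}[3]$.
\end{proposition}

\begin{proof}
We have $\Gamma(T)=\Lambda$, so $\rho(T)=0$. Let $N=\Gamma(F)$ with $\RHom(F,T)=0$. Then $\RHom_\Lambda(N,\Lambda)$ vanishes in weight $0$. It vanishes in negative weights by \eqref{eq-local}, since $\mathrm R\Gamma_{\mathfrak m}(N)_{\ge0}=0$. By \eqref{eq-stable}, $\rho$ is fully faithful on such objects $F$. Hence it is fully faithful on $\Perf(X)/\langle\cE,\oh_X\rangle\simeq\Ku(X)$, and its image is thick.

Let $j\ge1$. Up to shift, $\rho(T(j))$ is a module in weights $[-j,-1]$ with lowest piece $\Lambda_0$, and $\rho(T(-j))$ is a module in weights $[0,j-1]$ with highest piece $\Lambda_0^\vee$. Since $\Lambda_0$ is hereditary, induction on $j$ shows that the image contains all modules of finite length. Every object of $\cD$ differs from some $\Gamma(F)$ by such modules, so $\rho$ is essentially surjective.

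For $F\in\Ku(X)$ we have $\Gamma(F)(1)=\Gamma(F(1))$. Thus $\theta=\bL\circ(1)$.
\end{proof}

\subsection{Matrix factorizations}
Let $p_0,\dots,p_r$ be variables of degree $2$, where $p_0$ has weight $-2$ and the others have weight $-1$. Put $\sW=\sum p_if_i$. A \emph{factorization} of $\sW$ is a pair $(P[p],D)$. Here $P$ is a finitely generated bigraded projective $R$-module, and $D$ is an $R[p]$-linear endomorphism of degree $1$ and weight $0$ with $D^2=\sW$. The $R[p]$-linear maps between two factorizations form a complex graded by weight.

We use the Eisenbud--Shamash construction (\cite[\S7]{Eis}, \cite{AB}), which needs only that the regular sequence is central. A finite $R$-projective resolution of a $\Lambda$-module carries a system of higher homotopies, that is, it extends to a factorization. The resulting morphism complexes compute $\RHom_\Lambda$. From now on we model $\cD$ by factorizations.

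Setting $p=0$ is restriction to $R$. So restricting to $R$ and inducing back is the Koszul complex on the operators $p_i$, and similarly for any subset of the equations. Define
\[z_0=p_0,\qquad z=(z_1,\dots,z_{10})=(-p_1,\dots,-p_r,\ y_1p_0,\dots,y_{10-r}p_0).\]
These operators are closed and strictly central on $\cD$. They have degree $2$, and weights $-2$ and $-1$ respectively. They induce natural transformations on both quotients $\cC$ and $\Perf(X)$ of $\cD$.

\section{Natural transformations of negative weight}\label{sec-HH}

In this section, we assume that $X$ is rationally connected. For $k\ge1$ put
\[\HH^j_{-k}(X)=\Hom((k),\id_{\Perf(X)}[j]),\qquad\HH^j_{-k}(\cC)=\Hom(\theta^k,\id_{\cC}[j]).\]

\begin{lemma}\label{lem-HHX}
We have $\HH^1_{-k}(X)=0$ for $k\ge1$. The space $\HH^2_{-k}(X)$ has basis $z_1,\dots,z_{10}$ for $k=1$, has basis $z_0$ for $k=2$, and vanishes for $k\ge3$.
\end{lemma}

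\begin{proof}
Let $i\colon X\to\widetilde G$ be the inclusion, let $\cT=i^*T_{\widetilde G}$, and let $N_X=\oh(2)\oplus\oh(1)^r$ be the normal bundle. The graph of $i$ is regularly embedded with normal bundle $\cT$. So there is a spectral sequence from $H^a(\wedge^b\cT(-k))$ to $E^{a+b}:=\Hom(i^*i_*,(-k)[a+b])$. The Koszul description of $i^*i_*$ gives an exact sequence
\[0\to\HH^1_{-k}(X)\to E^1\to H^0(N_X(-k))\xrightarrow{(p_i)}\HH^2_{-k}(X)\to E^2 .\]

By Bott's theorem, $H^a(T_G(-m))=0$ for $a\le4$ and $m\ge1$. The push-forward of $\oh_X$ to $G$ has a resolution of length three by sums of non-positive line bundles. Hence the pull-back of $T_G(-k)$ to $X$ has no $H^0$ or $H^1$. As $X$ is arithmetically Cohen--Macaulay, we get
\[E^1=H^0(\cT(-k)),\qquad E^2\subset H^0(\wedge^2\cT(-k)).\]
The space $E^1$ vanishes unless $r=3$ and $k=1$. In that case it is spanned by $\partial/\partial s$, which the Jacobian map to $H^0(N_X(-1))$ sends to $(2s,0,0,0)$. So $E^1\to H^0(N_X(-k))$ is always injective, and its cokernel has the stated basis.

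It remains to show that $\HH^2_{-k}(X)\to H^0(\wedge^2\cT(-k))$ is zero. On the smooth locus $X^\circ$, its image consists of sections of $\wedge^2T_{X^\circ}(-k)=\Omega^1_{X^\circ}(1-k)$. So it suffices to show that every $1$-form $\zeta$ on $X^\circ$ vanishes.

The form $d\zeta$ is a section of $\Omega^2_{X^\circ}=T_{X^\circ}(-1)$. It vanishes by normality and the injectivity just proved. Let $\widetilde X\to X$ be a resolution which is an isomorphism over $X^\circ$. The exceptional divisors have independent classes, so $H^1(X^\circ,\CC)=H^1(\widetilde X,\CC)$, and this is zero by rational connectedness. Thus $\zeta$ has a holomorphic primitive on $X^\circ$. The primitive extends to $X$, so it is constant.
\end{proof}

\begin{proposition}\label{prop-HH}
The conclusions of Lemma \ref{lem-HHX} hold with $\cC$ in place of $X$.
\end{proposition}

\begin{proof}
We first compare dimensions. The Serre bimodule is the linear dual of the diagonal, and $\theta^{-1}=S[-3]$. Therefore
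\[\HH^j_{-k}(\cC)=H^{3-j}(\tr\theta^{k-1})^\vee,\qquad\HH^j_{-k}(X)=H^{3-j}(\tr\,(k-1))^\vee .\]
By cyclicity, $\tr\theta^{k-1}$ is the trace of $(\bL\circ(1))^{k-1}\circ\bL$ on $\Perf(X)$. By Lemma \ref{lem-expand}, the cone of $\tr\,(k-1)\to\tr\theta^{k-1}$ lies in degrees $\le-1$. So the two spaces have the same dimension for $j\le2$.

It remains to prove that a combination $\zeta$ of the $z_a$ of weight $-k$ which vanishes on $\cC$ also vanishes on $\Perf(X)$. By adjunction, the composition
\[\Gamma(F(k))\to\Gamma(F)(k)\xrightarrow{\ \zeta\ }\Gamma(F)[2]\]
is $\Gamma$ applied to $\zeta\colon F(k)\to F[2]$, functorially in $F$. Hence $\rho$ kills $\zeta\in\HH^2_{-k}(X)$. By Proposition \ref{prop-orlov}, this means that $\zeta$ maps to zero in $\Hom((k),\bL[2])$.

The cone $C$ of $\id\to\bL$ is an extension of the functors $\RHom(G_1,-)\otimes G_1[1]$, for $G_1\in\{\cE,\oh_X\}$, and copies of $\RHom(\oh_X,-)\otimes\cE[2]$. Since $H^0(\cE(1-k))=0$, Lemma \ref{lem-expand} gives $\Hom((k),C[1])=0$. Thus $\zeta=0$ in $\HH^2_{-k}(X)$.
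\end{proof}

\section{Reconstruction of the Lagrangian data}\label{sec-deform}

In this section, we prove the first half of Theorem \ref{intro-birational}.

\begin{theorem}\label{thm-lagrangian}
Let $X$ and $X'$ be rationally connected GM threefolds with an equivalence $\Phi\colon\Ku(X)\simeq\Ku(X')$. Then they are period partners or duals.
\end{theorem}

\subsection{Deforming the potential}
For $(x,\eta)\in\wedge^3V_6$, write
\[a_i=f_i(x),\qquad\eta=\sum_{i=1}^r\pi_if_i+\sum_j\Big(\frac{\partial q}{\partial y_j}(x)+\xi_j\Big)y_j .\]
Then $b=(a,\xi)\in\CC^{10}$ and $u=(-\pi_1,\dots,-\pi_r,y(x))\in\CC^{10}$ are linear coordinates on $\wedge^3V_6$, in which $A=\{b=0\}$. Consider the potential
\[\sW+b\cdot z+b_0z_0=\sum_{i=1}^rp_i(f_i-a_i)+p_0(f_0+\xi\cdot y+b_0).\]
By \eqref{eq-conormal}, we have the following.

\begin{lemma}\label{lem-critical}
Let $(x,\eta)$ have coordinates $(b,u)$, with $x\in\widehat G\smallsetminus0$. Then $(x,\eta)\in\cN$ if and only if, for some $b_0$, the point $(x,\ s=0,\ p=(1,\pi_1,\dots,\pi_r))$ is critical for $\sW+b\cdot z+b_0z_0$. At this point $z=u$ and $z_0=1$.
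\end{lemma}

\subsection{Deforming the equivalence}
Regard $\Phi$ as an equivalence $\cC\simeq\cC'$. It gives a dg bimodule over $\cD$ and $\cD'$,
\[K(F',F)\simeq\RHom_{\cC'}(F',\Phi F).\]
Equivalences commute with Serre functors, so $\Phi\theta\cong\theta'\Phi$. Thus $K$ is quasi-isomorphic to its twist by $(1)$ in both variables. After passing to the two-sided mapping telescope, $K$ is strictly equivariant for this twist. In other words, it is a bimodule graded by weight. We choose it cofibrant as such, and let $\cH$ be its dg algebra of endomorphisms of all weights. The $z_a$ and $z'_a$ define closed central elements of $\cH$.

The part $\cH_{-k}$ of weight $-k$ is the complex of homotopy invariants of a $\ZZ$-action on $\RHom(\theta^k,\id)$. For $k\ge1$ we have $\HH^1_{-k}(\cC)=0$, so $H^2(\cH_{-k})$ embeds in $\HH^2_{-k}(\cC)$. The same holds for $\cC'$. By Proposition \ref{prop-HH},
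\begin{equation}\label{eq-bases}
z_0,\dots,z_{10}\quad\text{and}\quad z'_0,\dots,z'_{10}\quad\text{are both bases of }\textstyle\bigoplus_{k\ge1}H^2(\cH_{-k}).
\end{equation}
Give the variables $b$ weight $1$ and $b_0$ weight $2$.

\begin{lemma}\label{lem-MC}
There are $\alpha\in\mathrm{GL}_{10}$, $\lambda\in\CC^\times$, a quadratic form $c$ on $\CC^{10}$, and a series $\mu\in\cH^1[[b,b_0]]$ of weight $0$ without constant term, such that
\begin{equation}\label{eq-MC}
d\mu+\mu^2=(b'\cdot z'+b_0'z'_0)-(b\cdot z+b_0z_0),\qquad b'=\alpha b,\quad b'_0=\lambda b_0+c(b).
\end{equation}
\end{lemma}

\begin{proof}
We solve for $\mu,b',b'_0$ by induction on the weight $k$ in $(b,b_0)$. The right hand side is closed and central. So the difference $o$ of the two sides satisfies $do+[\mu,o]=0$. If $o$ vanishes below weight $k$, its coefficients in weight $k$ are therefore cocycles in $\cH^2_{-k}$.

By \eqref{eq-bases}, we can cancel their classes by choosing $b'$ when $k=1$ and $b'_0$ when $k=2$, and the classes vanish when $k\ge3$. We then correct $\mu$ by a primitive. Finally, $\alpha$ and $\lambda$ are invertible because they relate the two bases in \eqref{eq-bases}.
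\end{proof}

Differentiating \eqref{eq-MC} in $b_0$ and $b$ shows that
\begin{equation}\label{eq-homotopy}
z_0-\lambda z'_0\quad\text{and}\quad z-\alpha^{\mathsf T}z'-\nabla c(b)\,z'_0\quad\text{are exact for }d+[\mu,-].
\end{equation}
Accordingly, we define a linear isomorphism $\gamma\colon\wedge^3V_6\to\wedge^3V'_6$, $(b,u)\mapsto(b',u')$, by
\[b'=\alpha b,\qquad\lambda u=\alpha^{\mathsf T}u'+\nabla c(b).\]
It maps $A$ onto $A'$.

\subsection{Transporting critical points}

\begin{proposition}\label{prop-transport}
Let $(x,\eta)\in\cN$ with $x\neq0$, and suppose that the coordinate $a'$ of $\gamma(x,\eta)$ is non-zero. Then $\gamma(x,\eta)\in\cN'$.
\end{proposition}

\begin{proof}
Let $b,u,b_0$ be as in Lemma \ref{lem-critical}, and let $b',u',b'_0$ be the corresponding values. Let $t$ be a variable of weight $1$, and substitute $(tb,t^2b_0)$ into $\mu$.

\textbf{Step 1.} We attach a factorization to the critical point. Consider the graded $R[t]$-module $T^\vee|_x\otimes\CC[t]$, supported on the line $\{(tx,\ s=0)\}$. It is killed by the regular sequence
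\[f_i-ta_i\quad(1\le i\le r),\qquad f_0+t\,\xi\cdot y+t^2b_0 .\]
Its resolution gives a factorization $N=(P[t,p],D+m)$ of $\sW+tb\cdot z+t^2b_0z_0$, with $m$ divisible by $t$. The reduction $F=(P[p],D)$ represents a module of finite length, so $F\in\cD$.

Let $J\subset\CC[t,z,z_0]$ be the annihilator of $\id_N$ in $H^\bullet\End(N)$. We claim that $J$ vanishes at $(1,u,1)$. Otherwise $N$ becomes contractible when we set $t=1$ and $p=(1,\pi_1,\dots,\pi_r)$ and localize at $(x,0)$. There $R$ is a matrix algebra over a regular local ring $(O,\mathfrak n)$. The potential is a non-zero element $h\in\mathfrak n^2$, and $N$ is the matrix factorization of $h$ attached to the residue field. It is not contractible, because $O/(h)$ is not regular.

\textbf{Step 2.} We transport $N$ to $X'$. Taking a high syzygy, represent $\Phi(F)$ by a shift $F'\in\cD'$ of an MCM module. Let $\epsilon_0\in K(F',F)$ be a cocycle representing an isomorphism $F'\cong\Phi F$. Multiplication with $\epsilon_0$ gives maps of weight-graded complexes
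\[\End(F)\xrightarrow{\ \nu\ }K(F',F)\xleftarrow{\ \nu'\ }\End(F').\]
On cohomology, these are the maps to the morphisms in $\cC$ and $\cC'$. By \eqref{eq-stable}, $\nu'$ is bijective on $H^n$ for $n\ge1$, and $\nu$ is bijective on $H^n$ for $n\gg0$, in all weights simultaneously.

We look for series $m'\in t\End^1(F')[[t]]$ and $\epsilon\in\epsilon_0+tK^0(F',F)[[t]]$ of weight $0$ such that
\[dm'+m'^2=tb'\cdot z'+t^2b'_0z'_0,\qquad\partial\epsilon:=d\epsilon+\mu(\epsilon)+m\epsilon-\epsilon m'=0 .\]
Suppose that both equations hold modulo $t^k$, with leading errors $o_2t^k$ and $o_1t^k$. Then $do_2=0$. Computing $\partial^2\epsilon$ with \eqref{eq-MC} gives $do_1=-\epsilon_0o_2$. Since $\nu'$ is injective on $H^2$ and surjective on $H^1$, we can remove both errors by changing the coefficients of $t^k$ in $m'$ and $\epsilon$. So the two series exist.

The weights of $\End^1(F')$ are bounded below, so $m'$ is a polynomial in $t$. Adding it to the differential of $F'[t]$ gives a factorization $N'$ of $\sW'+tb'\cdot z'+t^2b'_0z'_0$. Let $J'\subset\CC[t,z',z'_0]$ be the annihilator of $\id_{N'}$.

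\textbf{Step 3.} We compare $J$ and $J'$. With the usual signs, $\partial$ is a differential on the homogeneous series in $K(F',F)[[t]]$. Let $H$ be its cohomology. Multiplication with $\epsilon$ gives maps
\[H^\bullet\End(N)\to H\leftarrow H^\bullet\End(N').\]
In each degree and weight the complexes are $t$-adically complete, and the first map reduces to $\nu$ modulo $t$. So the first map is bijective in large degrees.

By \eqref{eq-homotopy}, the relations $z_0=\lambda z'_0$ and $z=\alpha^{\mathsf T}z'+t\nabla c(b)z'_0$ hold on $H$. Use them to identify $\CC[t,z,z_0]$ with $\CC[t,z',z'_0]$. A homogeneous element $g\in J'$ kills the class of $\epsilon$. Hence $z_0^ng\in J$ for $n\gg0$. By Step 1, $J'$ vanishes at the point with $t=1$, $z'_0=\lambda^{-1}$ and $z'/z'_0=u'$.

\textbf{Step 4.} Let $I$ be the annihilator of $\id_{N'}$ in $\CC[\widehat G'][s,t,p']$. The zero locus $\mathrm V(J')$ is the closure of the image of $\mathrm V(I)$. Differentiating the equation of the factorization $N'$ with respect to $p'$ and $s$ shows that the corresponding derivatives of the potential lie in $I$.

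Since $a'\ne0$, the points of $\mathrm V(I)$ with $t\ne0$ lie away from the vertex of $\widehat G'$. There $R'$ is locally a matrix algebra over a smooth variety, so we may differentiate along any local vector field. These points are therefore critical for the potential. By Lemma \ref{lem-critical} and homogeneity,
\[\big(b',\ z'/(tz'_0)\big)\in\cN'\]
at all points of $\mathrm V(I)$ with $tz'_0\ne0$. This is a closed condition on the locus $tz'_0\ne0$, so it holds there on $\mathrm V(J')$ too. Step 3 now gives $(b',u')\in\cN'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lagrangian}]
The cone $\cN$ is irreducible and spans $\wedge^3V_6$, so Proposition \ref{prop-transport} applies to its general point. Hence $\gamma(\cN)\subset\cN'$, with equality by dimension. By Chow's theorem on automorphisms of Grassmannians \cite{Cho}, $\gamma$ is induced, up to a scalar, by an isomorphism $V_6\cong V'_6$ or $V_6^\vee\cong V'_6$. In the second case we use the identification $\wedge^3V_6\cong\wedge^3V_6^\vee$ given by the wedge product, which takes $A$ to $A^\perp$. Since $\gamma(A)=A'$, the theorem follows.
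\end{proof}

\section{Conic bundles on singular GM threefolds}\label{sec-conics}

In this section, we prove the second half of Theorem \ref{intro-birational}.

\begin{theorem}\label{thm-partners}
Rationally connected GM threefolds which are period partners or duals are birational.
\end{theorem}

If $A\cap\cN=0$, both threefolds are smooth, and this is \cite[Corollary 4.16 and Theorem 4.20]{DK}. So assume that $\wedge^3U\subset A$ for a three-dimensional subspace $U\subset V_6$.

We call $U$ \emph{good} for $X$ if $U\subset V$, or if no non-zero form in $L$ has $U\cap V$ in its kernel. A good $U$ always exists. Indeed, if $L$ contains a form of rank $2$ we take its kernel, and otherwise every $U$ is good.

\subsection{Maslov forms}
Let $A,A_1,A_2$ be Lagrangians in $\wedge^3V_6$ over a field $\kk\supset\CC$. The rule $l_1+l_2\mapsto l_1\wedge l_2$, with $l_i\in A_i$, defines a quadratic form $\tau(A,A_1,A_2)$ on
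\[\big(A\cap(A_1+A_2)\big)/(A\cap A_1).\]
Its radical is the image of $A\cap A_2$. The Witt class of its non-degenerate part is the Maslov index. This class is alternating in the three Lagrangians and satisfies the cocycle relation \cite{Tho}
\begin{equation}\label{eq-cocycle}
\tau(A,A_1,A_2)+\tau(A,A_2,A_3)+\tau(A,A_3,A_1)=\tau(A_1,A_2,A_3).
\end{equation}

Fix a good $U$. We define a Lagrangian $F$ over the function field $\kk$ of a plane.
\begin{itemize}
\item If $U\subset V$, let $v$ be the generic point of $\PP(U)$, and put $F=v\wedge(\wedge^2V_6)$.
\item If $U\not\subset V$, let $H$ be the generic hyperplane containing $U$, and put $F=\wedge^3H$.
\end{itemize}
Let $\kappa_X$ be the form $\tau(A,\wedge^3V,F)$, taken modulo the image of $\wedge^3U$, with a summand $s^2$ added if $r=3$.

\begin{proposition}\label{prop-conic}
The form $\kappa_X$ is ternary, and it is non-degenerate if and only if $A\cap F=\wedge^3U$. If it is non-degenerate, the function field of $X$ is that of the conic $\{\kappa_X=0\}$ over $\kk$. Otherwise $X$ is ruled.
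\end{proposition}

\begin{proof}
We write $U_2\subset V$ for the plane given by a point of $X$.

\textbf{Case 1 ($U\subset V$).} Up to a constant, $\tau(A,\wedge^3V,F)$ is $q$ restricted to $W\cap(v\wedge V)$. So $\kappa_X$ has $2+\dim(L\cap F)\ge3$ variables. It defines the generic fiber of
\[\widehat X=\{(v,x)\in\PP(U)\times X\mid v\in U_2\}\to\PP(U).\]
The form $\wedge^3U\subset L$ has kernel $U$, so every $U_2$ meets $U$. Hence $\widehat X\to X$ is an isomorphism away from the locus $U_2\subset U$, over which its fibers are lines. That locus lies in the singular locus of $X$, so its preimage has dimension at most $2$. The generic fiber is therefore a conic with the same function field as $X$, and $L\cap F=\wedge^3U$. All claims follow.

\textbf{Case 2 ($U\not\subset V$).} Choose $e\in U$. Put $U_0=U\cap V$ and $V_4=H\cap V$, and let $x_0$ span $\wedge^2U_0$. Since $e\wedge x_0\in A$, the vector $x_0$ lies in $W$ and in the kernel of $q$.

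We claim that no non-zero form in $L\otimes\kk$ vanishes on $U_0\wedge V_4$. As $U$ is good, $L$ embeds in $\Hom(U_0,(V/U_0)^\vee)$. A form vanishing on $U_0\wedge V_4$ would be a map of rank one whose image is the generic line in $(V/U_0)^\vee$. Then $r=3$, and all these maps have rank one, with varying image. So they have a common kernel, contrary to Lemma \ref{lem-hull}.

It follows that $L\cap F=0$. The points of $X$ with $U_2\subset V_4$ thus form an intersection of two quadrics in the space $\PP^3$ given by $W\cap\wedge^2V_4$ and $s$. The first is the Pl\"ucker quadric, which is smooth at $x_0$ by the claim. The second is $\{f_0=0\}$, the cone with vertex $x_0$ over $\{\kappa_X=0\}$. In particular, $\kappa_X$ is ternary, with radical $(A\cap F)/\wedge^3U$.

Let $X^*\subset X$ be the open set where $U_2\cap U_0=0$. It is non-empty, since the claim gives $W\not\subset U_0\wedge V$. Consider the map $X^*\to\PP^2$, $U_2\mapsto U_2+U_0$. Its generic fiber is the part of the above intersection lying off the tangent plane to the first quadric at $x_0$. Projection from $x_0$ identifies this fiber with $\{\kappa_X=0\}$ minus a line. This proves the proposition if the map is dominant, as it is whenever $\kappa_X$ is non-degenerate.

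If the map is not dominant, its image is a curve, because $X$ spans $\PP^7$. A form vanishing on a hyperplane has rank $2$, and the hyperplane contains its kernel. By Lemma \ref{lem-hull} and goodness, only finitely many hyperplanes containing $U_0$ arise in this way from $L$. So the general fiber over the curve is a surface in an intersection of two quadrics in $\PP^3$. Its components are planes or quadrics, and $X$ is ruled by Tsen's theorem.
\end{proof}

\subsection{The Verra threefold}
Choose a splitting $V_6=U\oplus Q$. Let $T_U$ be the Lagrangian $(\wedge^2U)\wedge V_6$, and put
\[Z=U\otimes\wedge^2Q,\qquad B=(A\cap T_U)/\wedge^3U\subset Z^\vee .\]
We regard $B$ as a space of bilinear forms. The quotient $A/(A\cap T_U)$ is its annihilator $B^\perp\subset Z$. It carries the quadratic form $\varphi(l+l')=l\wedge l'$, where $l\in T_U$ and $l'\in Z$.

The two possible Lagrangians $F$ have images $v\otimes\wedge^2Q$ and $U\otimes\wedge^2(H\cap Q)$ in $Z$. These are the generic fibers of the two projections of $\PP(U)\times\PP(\wedge^2Q)$. In either case, $\varphi_F:=\tau(A,T_U,F)$ is the restriction of $\varphi$ to the intersection of this image with $B^\perp$. Passing from $(A,U)$ to $(A^\perp,U^\perp)$ preserves $B$ and $\varphi$, and exchanges the two projections.

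The three Lagrangians $\wedge^3V$, $F$ and $T_U$ are coordinate subspaces for a suitable basis of $V_6\otimes\kk$, so their Maslov index vanishes. The form $\tau(A,T_U,\wedge^3V)$ is defined over $\CC$. Hence \eqref{eq-cocycle} gives, in the Witt group of $\kk$,
\begin{equation}\label{eq-witt}
\kappa_X-\varphi_F\in\{0,\langle1\rangle\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-partners}]
A rationally connected ruled threefold is rational. We may therefore assume that one of the two threefolds, say $X$, is not ruled. Choose $U$ good for $X$.

By Proposition \ref{prop-conic}, $\kappa_X$ is anisotropic and $A\cap F=\wedge^3U$. So $\varphi_F$ is non-degenerate, and by \eqref{eq-witt} it has $3$ or $2$ variables. Let $\widehat\varphi_F$ be $\varphi_F$ or $s^2+\varphi_F$ accordingly. Then $\kappa_X\cong\widehat\varphi_F$ by \eqref{eq-witt}. Write $Z=Z_1\otimes Z_2$, where $\kk$ is the function field of $\PP(Z_1)$. We have just seen that $B$ imposes at most one linear condition on the generic fiber over $\PP(Z_1)$.

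Suppose that $B$ contains a form $\ell_1\otimes\ell_2$ of rank one. Then $X$ is birational to the double cover $s^2+\varphi=0$ of $\PP(Z_1)\times\PP(\ker\ell_2)$. This is a quadric surface fibration over $\PP^1$, hence ruled, a contradiction. So $B$ contains no form of rank one. Two linear maps which are pointwise proportional are proportional if one has rank at least $2$. Hence $\dim B\le1$.

If $B=0$, let $\Sigma$ be the divisor $\{\varphi=0\}$ of bidegree $(2,2)$ in $\PP(Z_1)\times\PP(Z_2)$. Its component dominating $\PP(Z_1)$ is birational to $X$. That component is not ruled, so it has bidegree $(2,2)$ and equals $\Sigma$. If $\dim B=1$, let $\Sigma$ be the double cover $s^2+\varphi=0$ of the integral divisor of bidegree $(1,1)$ defined by $B$. In both cases $\Sigma$ is integral and birational to $X$. Since $\Sigma$ is not ruled, the generic conics of \emph{both} of its projections are non-degenerate.

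Now let $X'$ be a period partner or a dual of $X$. In the dual case, replace $(A,U)$ by $(A^\perp,U^\perp)$. Then $U$ is good for $X'$. Otherwise some form in $L'$ would have a kernel $U'$ with $\dim(U\cap U')=2$, and $\wedge^3U'$ would give a form of rank one in $B$.

The form $\widehat\varphi_{F'}$ defines one of the two generic conics of $\Sigma$, so it is non-degenerate. Thus $A\cap F'\subset T_U$. A non-zero form in $B$ does not vanish on a generic fiber and $\dim B\le1$, so $A\cap F'=\wedge^3U$. By Proposition \ref{prop-conic} and \eqref{eq-witt}, $\kappa_{X'}\cong\widehat\varphi_{F'}$ and $X'$ is birational to $\Sigma$.
\end{proof}

\section{Refined and birational categorical Torelli theorems}\label{sec-torelli}

In this section, we deduce the theorems stated in the introduction.

\subsection{A refined categorical Torelli theorem}

\begin{theorem}\label{thm-refined}
Let $X$ and $X'$ be GM threefolds, and let $\Phi\colon\Ku(X)\simeq\Ku(X')$ be an equivalence with $\Phi(\pi(\cE))\cong\pi'(\cE')$. Then $X\cong X'$.
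\end{theorem}

\begin{proof}
The category $\cB=\oh_X^\perp=\langle\Ku(X),\cE\rangle$ is glued from its components along the module $\RHom(-,\pi(\cE))$ \cite[\S4]{KL}. So $\Phi$ extends to an equivalence $\cB\simeq\cB'$. It commutes with $\vartheta=S_{\cB}^{-1}[3]=\bL_{\oh_X}\circ(1)$. By adjunction,
\[\RHom(\id_{\cB},\vartheta^k)=\RHom\big(\id_{\Perf(X)},(\bL_{\oh_X}\circ(1))^k\circ\bL_{\oh_X}\big).\]
By Lemma \ref{lem-expand}, the map from $\RHom(\id,(k))$ to this complex has cone in degrees $\ge2-k$. Therefore $H^0(\oh_X(k))\to\Hom(\id,\vartheta^k)$ is bijective for $k=1$ and injective for $k=2$.

These maps respect products. So $\cB$ determines $H^0(\oh_X(1))$ together with the kernel of $H^0(\oh_X(1))^{\otimes2}\to H^0(\oh_X(2))$. Since $X$ is cut out by quadrics, $\cB$ determines $X$.
\end{proof}

\subsection{A birational categorical Torelli theorem}

\begin{theorem}\label{thm-birational}
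Let $X$ and $X'$ be rationally connected GM threefolds with $\Ku(X)\simeq\Ku(X')$. Then they are period partners or duals, and they are birational.
\end{theorem}

\begin{proof}
Combine Theorems \ref{thm-lagrangian} and \ref{thm-partners}.
\end{proof}

\subsection{Fibers of the categorical period map}

\begin{lemma}\label{lem-serre}
A rationally connected GM threefold has smooth hull if and only if $S^2\cong[4]$ on $\Ku(X)$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop-HH}, $S^2\cong[4]$ if and only if $z_0\colon\theta^2\to\id[2]$ is invertible on $\cC$. Put $\Lambda_M=R/(f_1,\dots,f_r)$. Up to shift and twist, the cone of $z_0$ on $F\in\cD$ is $F\otimes^{\mathrm L}_{\Lambda_M}\Lambda$. It is perfect exactly when $F$ is perfect over $\Lambda_M$. As $\cD$ contains the graded simple modules, $z_0$ is invertible if and only if $\Lambda_M$ has finite global dimension. For this property we may drop the variable $s$.

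If $\Lambda_M$ has finite global dimension, then $M$ is smooth. Conversely, if $M$ is smooth, then $T,T(-1),\dots,T(r-4)$ generate $\Perf(M)$ \cite[\S6.1]{Kuz06}. Since $\omega_M=\oh(r-5)$, the analogue of $\Gamma$ for $M$ sends these bundles to projective modules. So it sends every $T(j)$ to a perfect complex. The induction in the proof of Proposition \ref{prop-orlov} then shows that all $\Lambda_M$-modules of finite length are perfect.
\end{proof}

We also use the following case of quadratic homological projective duality (\cite[Theorem 1.4]{KP}, applied as in \cite[\S6.1]{KP}). It does not require the fiber products to be smooth. Let $q$ be a non-degenerate form on $W=L^\perp$, where $\dim L\in\{0,2,3\}$ and $L$ contains no form of rank $2$. Let $X$ be defined as in Definition \ref{def-GM}, or as the fivefold $G\cap\{q=0\}$ if $L=0$. Then $\Ku(X)\simeq\Ku(Y)$, where
\[Y=\Gr(2,V^\vee)\cap\{q^{-1}(\eta|_W)=0\}.\]
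For a fivefold, $\Ku$ denotes the orthogonal of three consecutive twists of $T$.

\begin{theorem}\label{thm-fiber}
Let $X$ and $X'$ be rationally connected GM threefolds, and assume that $X$ has smooth hull. Then $\Ku(X)\simeq\Ku(X')$ if and only if $X'$ has smooth hull and is a period partner or a dual of $X$.
\end{theorem}

\begin{proof}
The conditions are necessary by Lemma \ref{lem-serre} and Theorem \ref{thm-lagrangian}.

For the converse, we first check that $q$ is non-degenerate for a general choice of $e\in V_6$. By Bertini's theorem, a kernel vector $x$ of $q$ lies on $\widehat G$. So $e\wedge x\in A\cap\cN$, and $e$ lies in a subspace $U$ with $\wedge^3U\subset A$. Since $L\cap\cN=0$, the map $U\mapsto U\cap V$ embeds the set of such $U$ in the singular locus of $X$. Their union therefore has dimension at most $4$ in $V_6$, and does not contain a general $e$.

For such $e$, the Lagrangian $A$ is a graph over $\wedge^3(V_6/\CC e)$. The fivefold $Y$ is cut out in $\Gr(3,V_6/\CC e)$ by the corresponding quadratic form. A different choice of the complement $V$ changes this form by a Pl\"ucker quadric. So $Y=Y(A,e)$ depends only on $A$ and $e$, and $\Ku(X)\simeq\Ku(Y(A,e))$. This settles the case of period partners.

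If $X'$ is a dual of $X$, then $\Ku(X')\simeq\Ku(Y(A^\perp,f))$ for general $f\in V_6^\vee$. For general $e$ and $f$, write $V_6=\ker f\oplus\CC e$. Then $A$ is the graph of a non-degenerate form on $\wedge^2\ker f$. This form defines $Y(A^\perp,f)$, and its inverse defines $Y(A,e)$. The case $L=0$ of the duality gives $\Ku(Y(A^\perp,f))\simeq\Ku(Y(A,e))$.
\end{proof}

\end{document}
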